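\documentclass{amsart}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\bD}{\bar D}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}

\title[Schur's theorem for Hermitian threefolds]
{Compact Hermitian threefolds with pointwise constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schur's theorem for the Chern holomorphic sectional curvature fails on complete Hermitian manifolds. On compact manifolds it is known for surfaces and for locally conformally K\"ahler metrics. We prove it for all compact Hermitian threefolds: if the Chern holomorphic sectional curvature is pointwise constant, then the threefold is a complex space form or is Chern flat. The curvature function is allowed to vanish and to change sign. In particular, this answers a question of Chen, Chen, and Nie in complex dimension three.
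\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A classical theorem of Schur says that if the sectional curvature of a connected Riemannian manifold of dimension at least three depends only on the point, then it is constant. The same is true of the holomorphic sectional curvature of a K\"ahler manifold of complex dimension at least two. In both cases the hypothesis determines the whole curvature tensor, and the second Bianchi identity does the rest.

Let $(M^n,g)$ now be a Hermitian manifold, and let $R$ be the curvature of its Chern connection. The Chern holomorphic sectional curvature is
\[
 H(x)=\frac{R(x,\bar x,x,\bar x)}{|x|^4},\qquad 0\neq x\in T^{1,0}M.
\]
It is \emph{pointwise constant} if $H=\kappa$ for a function $\kappa$ on $M$. This condition no longer determines $R$, and Schur's theorem fails: Chen--Chen--Nie \cite{CCN} gave complete examples in which $\kappa$ is negative and not constant. The compact case remains.

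\begin{question}\label{q}
Let $(M^n,g)$ be a connected compact Hermitian manifold, $n\geq2$, with pointwise constant Chern holomorphic sectional curvature $\kappa$. Must $\kappa$ be constant? If $\kappa\not\equiv0$, must $g$ be K\"ahler?
\end{question}

For $n=2$ the answer is affirmative, by the work of Balas--Gauduchon \cite{BG} and Apostolov--Davidov--Mu\v skarov \cite{ADM}. For $n\geq3$ and $\kappa<0$, the second question was posed in \cite{CCN}.

For $n\geq 3$, most known results assume that $\kappa$ is a constant $c$. Chen--Li \cite{CL} treated compact balanced threefolds with $c\leq0$. Qin--Tian \cite{QT} proved that a threefold with $c\neq0$ is K\"ahler, and Chen--Zheng \cite{CZ} proved that a compact threefold with $c=0$ is Chern flat. Wang--Zheng \cite{WZ} settled the compact case $c\neq0$ in every dimension, and Chen--Tang \cite{CT} extended their theorem to nonzero constant mixed curvature. For variable $\kappa$, Question~\ref{q} has been answered for locally conformally K\"ahler (LCK) metrics by Chen--Li \cite{CL}, after earlier work in \cite{CCN,HW}.

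We answer Question~\ref{q} in complex dimension three.

\begin{theorem}\label{thm:main}
Let $(M^3,g)$ be a connected compact Hermitian threefold with pointwise constant Chern holomorphic sectional curvature $\kappa$. Then $\kappa$ is constant. If $\kappa\neq0$, then $g$ is K\"ahler and $(M,g)$ is a complex space form. If $\kappa=0$, then $g$ is Chern flat.
\end{theorem}

Question~\ref{q} remains open for $n\geq4$.

The proof rests on a local classification. Following Wang--Zheng \cite{WZ}, we complexify the metric and freeze the antiholomorphic variables. This produces the following structure. A \emph{slice} is a connected complex manifold with a holomorphic coframe $\theta$, valued in a vector space $V$, and a holomorphic map $F$ into $\operatorname{Hom}(V,S^2V)$, such that
\begin{equation}\label{eq:slice}
 L(x,y):=x\bigl(F(y)\bigr)\qquad\text{satisfies}\qquad L(x,x)=x^2 .
\end{equation}
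Here $x\in V$ is identified with the vector field on which $\theta$ takes the value $x$. Such fields are called \emph{parallel}. The torsion is $T=d\theta$. It is \emph{pure trace} if $T=\mu\wedge\Id$, that is, $T(x,y)=\mu(x)y-\mu(y)x$, for a one-form $\mu$.

\begin{theorem}\label{thm:slices}
On a three-dimensional slice, one of the following holds.
\begin{enumerate}
\item[(i)] $T$ is pure trace.
\item[(ii)] $T$ takes values in a parallel line.
\item[(iii)] On some open subset there are coordinates $(r,s,t)$, functions $c$ and $m\neq0$, and a parallel frame $e,f,n_0$ such that
\begin{gather*}
 \theta=(ds+c\,dr+c^2dt)\,e+(dr+c\,dt)\,f+dt\,n_0,\qquad
 dc=m\,(ds+2c\,dr+3c^2dt),\\
 L(e,f)=ce^2,\qquad L(e,n_0)=2c\,ef-f^2,\qquad L(f,n_0)=cf^2 .
\end{gather*}
\end{enumerate}
\end{theorem}

The slices in (iii) depend on an arbitrary function of one variable: $c$ solves the Burgers--Hopf equations $c_r=2cc_s$ and $c_t=3c^2c_s$. We apply Theorem~\ref{thm:slices} to the metric $|\kappa|g$. Case (i) means that $g$ is LCK. In case (ii) the function $\kappa$ has no zeros, and we apply the maximum principle to $\log|\kappa|$. In case (iii) we construct a vector field with divergence $|\kappa|^3$ and no flux through the zero set of $\kappa$.

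The nondegenerate case of Theorem~\ref{thm:slices} uses a theorem of \cite{WZ}. Invariant subspaces, and the use of Stokes' theorem to exclude them, appear in \cite{WZ,CT}. The tensor $W$ and a version of \eqref{eq:mixed} below are used in \cite{CT}, where an exceptional configuration with an invariant hyperplane also occurs. In those papers the tensor $\Pi$ of \eqref{eq:mixed} is zero or a multiple of a Ricci tensor. Here it is the complex Hessian of $\log|\kappa|$, which may have poles.

Section~\ref{sec:prelim} sets up the basic identities. Sections~\ref{sec:reduction} and~\ref{sec:plane} contain the proof of Theorem~\ref{thm:slices}. Sections~\ref{sec:rankone} and~\ref{sec:exceptional} contain the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $xy=\frac12(x\otimes y+y\otimes x)$, and we regard elements of $S^2V$ as symmetric forms on $V^*$. For $\xi\in V^*$, put $\iota_\xi(xy)=\frac12(\xi(x)y+\xi(y)x)$. If $B_\xi\in V$ depends linearly on $\xi$, define $\Sym B\in S^2V$ by $(\Sym B)(\xi,\xi)=\xi(B_\xi)$.

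\subsection{Known rigidity results}

\begin{theorem}\label{thm:known}
Let $(M^3,g)$ be a connected compact Hermitian threefold with $H=\kappa$.
\begin{enumerate}
\item[(a)] If $g$ is LCK, then $g$ is K\"ahler \cite[Theorem 1.2]{CL}.
\item[(b)] If $\kappa$ is a nonzero constant, then $g$ is K\"ahler \cite[Theorem C]{QT}.
\item[(c)] If $\kappa\equiv0$, then $g$ is Chern flat \cite[Theorem 1]{CZ}.
\end{enumerate}
\end{theorem}

\subsection{Identities on a slice}

Let $D$ be the flat connection defined by $\theta$. Parallel fields satisfy $[x,y]=-T(x,y)$. Put $T_x=T(x,\cdot)$, $\eta(x)=\tr T_x$, and
\begin{align*}
 J_xy&=(D_xT)(x,y)+2T_x^2y,\\
 \Lambda(x,y,p)&=L(T(x,y),p)+L(T(y,p),x)+L(T(p,x),y).
\end{align*}
The Jacobi identity for parallel fields is
\begin{equation}\label{eq:jacobi}
 \sum_{\rm cyc}(D_pT)(x,y)=\sum_{\rm cyc}T_pT_xy .
\end{equation}
By \cite[Lemmas 4.2 and 4.6]{WZ}, on every slice
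\begin{align}
 2(D_pL)(x,y)&=L(T(x,p),y)+L(T(x,y),p)+L(T(p,y),x),\label{eq:DL}\\
 L(k_y,x)-L(k_x,y)&=\tfrac32T(x,y)^2,\label{eq:square}
\end{align}
where $k_p=(D_pT)(x,y)+\frac12T_pT(x,y)$ for $p=x,y$. We may rewrite \eqref{eq:square} as
\begin{equation}\label{eq:squareJ}
 L(J_xy,y)+L(J_yx,x)=-\tfrac32\Lambda(x,y,T(x,y)).
\end{equation}
Note that $T$ is pure trace if and only if $T(x,y)\in\Span\{x,y\}$ for all $x,y$.

\begin{theorem}[{\cite[Theorem D]{WZ}}]\label{thm:WZ}
On a three-dimensional slice, suppose that at some point a plane $P=\Span\{x,y\}$ satisfies $T(x,y)\notin P$, and that $L:V\otimes P\to S^2V$ is an isomorphism. Then $J=0$ near that point.
\end{theorem}

\subsection{The slices of a Hermitian metric}\label{subsec:metric}

Let $(M,g)$ be connected, of dimension at least two, with $H=\kappa\not\equiv0$.

The metric is real analytic. Indeed, the condition $R(x,\bar x,x,\bar x)\in\C|x|^4$ is an analytic quasilinear system of second order. Its symbol sends a Hermitian form $b$ to $|\xi(x)|^2b(x,\bar x)$ modulo $\C|x|^4$. Evaluation on $\ker\xi$ shows that the symbol is injective. After composing with the formal adjoint of the principal part, we may apply \cite[Theorem 6.7.6]{Morrey}; compare \cite[Lemma 2.5]{CT}.

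On $M^*=\{\kappa\neq0\}$, let $D+\bD$ be the Chern connection of $|\kappa|g$ on $V=T^{1,0}M$. Its torsion $T$ is related to the Chern torsion $T^g$ of $g$ by
\begin{equation}\label{eq:conformal}
 T=T^g+\partial\log|\kappa|\wedge\Id,\qquad \eta=\eta^g+2\partial\log|\kappa| .
\end{equation}
We identify a $(0,1)$-vector $\bar v$ with the covector $\xi=\kappa g(\cdot,\bar v)$, and write $\bD_\xi=\bD_{\bar v}$. The conjugate torsion $\bar T(\xi,\zeta)$ and the Lie bracket $[\xi,\zeta]$ then become covectors. With $R$ still the curvature of $g$, define
\[
 L(x,y)(\xi,\xi)=\xi(R(x,\bar v)y),\quad
 \xi(Y)=\bar v(\log|\kappa|),\quad
 \xi(\Pi x)=\partial\bar\partial\log|\kappa|(x,\bar v).
\]
The endomorphism $\Pi$ is self-adjoint, and $H=\kappa$ says that $L(x,x)=x^2$. Put
\[
 Wx=\sum_a\iota_{\theta^a}L(x,e_a),
\]
where $\{e_a\}$ and $\{\theta^a\}$ are dual frames. The tensors $\kappa L$ and $\kappa W$ are analytic on all of $M$.

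In a chart, replace $(z,\bar z)$ by independent variables $(z,w)$. If $v$ is a holomorphic vector field, then $\xi$ is $D$-parallel. Such covectors give a coframe $\theta$ on each set $\{w=\text{const},\ \kappa\neq0\}$. In this setting, ``const'' denotes a function of $w$ alone.

\begin{lemma}\label{lem:metric}
For parallel $y$, put $F(y)=\Sym\bD y+Yy$. Then $(\theta,F)$ is a slice with torsion $T$ and tensor $L$. Moreover, $DY=\Pi$ and
\begin{equation}\label{eq:mixed}
 \Sym(\bD T)(x,y)=2xy-2L(x,y)+(\Pi x)y-(\Pi y)x .
\end{equation}
If $\xi,\zeta$ and $y$ belong to dual parallel frames, then $[\xi,\zeta]$ is parallel and
\begin{equation}\label{eq:connection}
 \zeta(\bD_\xi y)=F(y)(\xi,\zeta)-(Yy)(\xi,\zeta)-\tfrac12\bar T(\xi,\zeta)(y)-\tfrac12[\xi,\zeta](y).
\end{equation}
\end{lemma}

\begin{proof}
The curvature of $|\kappa|g$ is $\tilde R(x,\bar v)=R(x,\bar v)-\xi(\Pi x)\Id$. For holomorphic $v$ and parallel $y$, we have $\tilde R(x,\bar v)y=D_x\bD_\xi y$ and $x(\xi(Y))=\xi(\Pi x)$. This gives $DY=\Pi$ and \eqref{eq:slice}. Equation \eqref{eq:mixed} is the symmetric part of the Bianchi identity
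\[
 \tilde R(x,\bar v)y-\tilde R(y,\bar v)x=-(\bD_\xi T)(x,y).
\]
The part of \eqref{eq:connection} symmetric in $\xi,\zeta$ is the definition of $F$, and the skew part is the definition of $\bar T$. Finally, brackets of holomorphic fields are holomorphic.
\end{proof}

By analyticity, a tensor identity proved near one point holds everywhere once the powers of $\kappa$ in its denominators are cleared. We use this without further comment.

\section{Reduction to invariant planes}\label{sec:reduction}

In this section and the next we work on a single slice. Conditions (i) and (ii) of Theorem~\ref{thm:slices} propagate from any open subset, so we may shrink the slice freely.

\subsection{Invariant subspaces}

A nonzero proper subspace $I\subset V$ is \emph{invariant} at a point if $L(I,V)\subset S^2I$ there. For a line $\C e$, this means that $L(e,y)=\vartheta(y)e^2$ for a covector $\vartheta$ with $\vartheta(e)=1$. For a hyperplane $\ker\nu$, it means that
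\begin{equation}\label{eq:plane}
 \iota_\nu L(x,y)=\nu(x)y .
\end{equation}
There is at most one invariant line, since $L(e,e')+L(e',e)=2ee'$. There is at most one invariant hyperplane, since $L(x,y)(\nu,\nu')$ is symmetric in $\nu,\nu'$. Thus invariant subspaces which exist on an open set vary holomorphically.

\begin{lemma}\label{lem:invariant}
If $I$ is a field of invariant subspaces on a slice of dimension two or three, then $I$ is parallel and $T$ takes values in $I$.
\end{lemma}

\begin{proof}
Let $I=\C e$. Differentiating $L(e,y)=\vartheta(y)e^2$ and using \eqref{eq:DL}, we obtain, for $y\in\ker\vartheta$,
\[
 L\bigl(T(e,p)+2D_pe,y\bigr)+L(T(e,y),p)+L(T(p,y),e)\in\C e^2 .
\]
We have $L(x,e)\equiv2xe$ modulo $\C e^2$. Also, if $L(x,\ker\vartheta)\subset eV$, then $x\in\C e$, as one sees by taking $y\equiv x$ modulo $e$. With $p=e$, these facts give first $D_ee\in\C e$ and then $T(e,y)\in\C e$. With arbitrary $p$, they give $D_pe\in\C e$ and then $T(p,y)\in\C e$.

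Let $I=\ker\nu$ be a plane, $\nu(n)=1$, $\varpi=\nu\circ T$, and $\nu_p=D_p\nu$. The derivative of \eqref{eq:plane} is
\[
 \tfrac12\bigl(\varpi(x,p)y+\varpi(x,y)p+\varpi(p,y)x\bigr)=\nu_p(x)y-\iota_{\nu_p}L(x,y).
\]
Applying $\nu$ turns the right side into $\nu_p(x)\nu(y)-\nu(x)\nu_p(y)$. The choice $x,y\in I$, $p=n$ gives $\varpi|_I=0$. The choice $x,p\in I$, $y=n$ gives $\nu_p\in\C\nu$ for $p\in I$. The vector equation with $x=p\in I$ and $y=n$ now gives $\varpi=0$. Finally, $x\in I$, $y=p=n$ gives $\nu_n\in\C\nu$.
\end{proof}

\subsection{Torsion with values in a line}

From now on $\dim V=3$.

\begin{lemma}\label{lem:J}
If $J=0$ and $T$ is not pure trace, then $T$ takes values in a parallel line, and $DT=-2\eta\otimes T$.
\end{lemma}

\begin{proof}
Polarizing $J=0$ and using \eqref{eq:jacobi}, we obtain
\begin{equation}\label{eq:DT}
 (D_pT)(x,y)=-T_pT(x,y)-T(T_px,y)-T(x,T_py).
\end{equation}
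For parallel $x,y$, put $\tau=T(x,y)$ and $j=[T_x,T_y]\tau$. Then $j$ is the right side of \eqref{eq:jacobi} with $p=\tau$. By \eqref{eq:DT}, $(D_\tau T)(x,y)=j$. Hence \eqref{eq:jacobi} gives $(D_xT)(y,\tau)=(D_yT)(x,\tau)$. Since $D_x\tau=-2T_x\tau$ and $D_y\tau=-2T_y\tau$, it follows that $[D_x,D_y]\tau=-4j$. This commutator also equals $-(D_\tau T)(x,y)=-j$, so $j=0$.

For general $x,y$, the vectors $x,y,\tau$ form a basis. Thus $T$ is a Lie bracket, \eqref{eq:DT} becomes $D_pT=-2T_p\circ T$, and \eqref{eq:squareJ} gives $\Lambda=0$. The last equation says that $L$ annihilates $\sum_{\rm cyc}T(e_1,e_2)\otimes e_3$. This tensor is symmetric if $\eta=0$, and $L$ is the identity on $S^2V$. Hence $\eta\neq0$ wherever $T\neq0$.

The ideal $B=\ker\eta$ is unimodular of dimension two, so it is abelian, and it contains the image of $T$. The formula for $DT$ shows that $B$ is parallel. Choose a parallel $f\notin B$ and put $N=T_f|_B$, so that $D_fN=-2N^2$. The equation $\Lambda=0$ reads
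\begin{equation}\label{eq:N}
 L(Nx,y)=L(Ny,x)\qquad(x,y\in B).
\end{equation}
By \eqref{eq:DL}, $D_fL$ vanishes on $B\times B$, so $N^2$ also satisfies \eqref{eq:N}. No nonzero trace-free endomorphism satisfies \eqref{eq:N}, because $Nx\otimes y-Ny\otimes x$ would be symmetric. Therefore $N^2\in\C N$. Since $\tr N\neq0$ and $N$ is not scalar, $N$ has rank one. Hence $T_p\circ T=\eta(p)T$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:line}
Suppose that $T=\varpi\otimes e\neq0$ with $e$ parallel, and let $n$ span $\ker\varpi$. Then $L(e,n)=0$ and $\eta\neq0$. Moreover, either $\C e$ is invariant or $J=0$.
\end{lemma}

\begin{proof}
Write $\varpi=\det(\cdot,\cdot,n)$ and $J_xy=j(x,y)e$. Then $\Lambda=\det\otimes L(e,n)$, so \eqref{eq:squareJ} says that
\[
 j(x,y)y+j(y,x)x+\tfrac32\det(x,y,n)\det(x,y,e)\,n\in\mathcal N:=\ker L(e,\cdot).
\]
Note that $e\notin\mathcal N$. If $n\notin\mathcal N$, choose $\Span\{x,y\}$ containing $\mathcal N$ but neither $e$ nor $n$. This is a contradiction. Thus $n\in\mathcal N$, so $n\notin\C e$ and $\eta=\varpi(\cdot,e)\neq0$. If $\dim\mathcal N=2$, then $\C e$ is invariant. If $\mathcal N=\C n$, then $j(x,y)=0$ for general $x,y$.
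\end{proof}

\subsection{The kernel of \texorpdfstring{$L$}{L}}

\begin{proposition}\label{prop:reduction}
If neither \textup{(i)} nor \textup{(ii)} of Theorem~\ref{thm:slices} holds, then there is an invariant plane on an open subset.
\end{proposition}

\begin{proof}
The kernel $\mathcal K$ of $L:V\otimes V\to S^2V$ has dimension three. By Theorem~\ref{thm:WZ} and Lemma~\ref{lem:J}, it meets $V\otimes P$ nontrivially for every plane $P$. Thus contraction of the second factor with $\xi\in V^*$ gives a linear space of singular maps $\mathcal K\to V$. A linear space of singular $3\times3$ matrices either has a common kernel, maps a fixed plane into a fixed line, has its images in a fixed plane, or is equivalent to the space of skew matrices \cite[Theorem 1.1]{EH}.

The first case cannot occur here. In the second, $\dim\ker L(e,\cdot)=2$ for some $e$. Then $\C e$ is invariant, which Lemma~\ref{lem:invariant} excludes on open sets. In the third, $\mathcal K\subset I\otimes V$ for a plane $I$. Then $L(I,V)$ has dimension three and contains $S^2I$, so $I$ is invariant.

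Suppose the fourth case holds on an open set. Then $\mathcal K=(G\otimes\Id)\Lambda^2V$ for a holomorphic invertible $G$, and $L(Gx,y)=\phi(xy)$ for an automorphism $\phi$ of $S^2V$. By \eqref{eq:square},
\[
 G^{-1}T(x,y)\cdot T(x,y)\in xV+yV .
\]
As $T$ is not pure trace, $G^{-1}T=\mu\wedge\Id$ for some $\mu$. Then \eqref{eq:DL} gives $(D_pL)(x,y)=\phi\bigl(p(\mu(x)y-\mu(y)x)\bigr)$. Differentiating $L(Gx,y)=L(Gy,x)$, we find that $p\,T(x,y)\in xV+yV$ for every $p$. So $T$ is pure trace, a contradiction.
\end{proof}

\section{Slices with an invariant plane}\label{sec:plane}

Let $I$ be an invariant plane. By Lemma~\ref{lem:invariant}, $I=\ker\nu$ with $\nu=dt$ parallel. The level sets of $t$, which we call leaves, are two-dimensional slices. Fix a parallel $n$ with $\nu(n)=1$. In coordinates including $t$, write
\[
 \theta=\theta_0+\bu\,dt+n\,dt,
\]
where $\theta_0$ is the coframe of the leaves and $\bu$ takes values in $I$. A dot denotes $\partial_t$, and $d_0$ is the differential along the leaves.

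In this section $F(y)$, for $y\in I$, stands for its $S^2I$-component, and $G$ is the $S^2I$-component of $F(n)$. From $L(n,y)=2ny-L(y,n)$ and $L(n,n)=n^2$, we obtain
\begin{equation}\label{eq:G}
 d_0G=\Omega:=L(\bu,\theta_0)-\dot F(\theta_0),\qquad \dot G=\bu^2-\dot F(\bu).
\end{equation}

Fix an area form $\varepsilon$ on $I$ and a basis with $\varepsilon(e_1,e_2)=1$. For a covector $\alpha$, put $\alpha^\sharp=\alpha(e_1)e_2-\alpha(e_2)e_1$. On $I$ we have $T=\mu\wedge\Id$ and $L(x,y)=xy+\varepsilon(x,y)A$, with $A\in S^2I$. By \eqref{eq:DL},
\begin{equation}\label{eq:DA}
 D_pA=p\mu^\sharp-\mu(p)A\qquad(p\in I).
\end{equation}
Let $N$ be the endomorphism of $I$ with $\tr N=2$ and $L(Ne_2,e_1)=L(Ne_1,e_2)$. The last equation means that $2A=(Ne_2)e_1-(Ne_1)e_2$. Put $\Delta=\det N$. Then $\Delta=0$ exactly when $L(x,y)=0$ for some nonzero $x,y\in I$.

\subsection{The case \texorpdfstring{$\Delta\neq0$}{of nonzero determinant}}

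\begin{lemma}\label{lem:leaves}
If $\Delta\neq0$, then $D\mu=-2\mu\otimes\mu$ on each leaf.
\end{lemma}

\begin{proof}
We compute on a leaf, and evaluate two-forms on $(e_1,e_2)$. By \eqref{eq:squareJ},
\[
 d\mu^\sharp=-2\mu\,\mu^\sharp+\lambda N\theta_0
\]
for a function $\lambda$. Hence $d\mu=-2\lambda$. Equation \eqref{eq:DA} is equivalent to $D_pN=2T_p-\mu(p)N$, which gives
\[
 d(N\theta_0)=4\mu^\sharp,\qquad d\log\Delta=2\Delta^{-1}\mu\circ N-2\mu .
\]
Thus $d(d\mu^\sharp)=0$ reads $8\lambda\mu^\sharp+N(2\lambda\mu+d\lambda)^\sharp=0$. Since $N^{-1}\mu^\sharp=\Delta^{-1}(\mu\circ N)^\sharp$, we get $d\log(\lambda\Delta^4)=-10\mu$ wherever $\lambda\neq0$. There $d\mu=0$, a contradiction. So $\lambda=0$.
\end{proof}

It follows that $\mu=d_0\ell/\ell$ for a function $\ell$, and that $\ell^2\mu$ is parallel along the leaves. Hence $\theta_0=\ell\,d_0\ba$, where $\ba=ae_1+be_2$ is an $I$-valued coordinate and $\ell$ is affine in $\ba$.

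\begin{proposition}\label{prop:nondeg}
If $\Delta\neq0$, then \textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:slices} holds.
\end{proposition}

\begin{proof}
\emph{Case 1: $\mu\equiv0$.} Take $\ell=1$. On each leaf, $L|_{I\times I}$ is constant and $F$ is affine. The equation $d_0\Omega=0$ says that $L(\bu_a,e_2)-L(\bu_b,e_1)$ is constant. So the Jacobian of $\bu$ is a constant matrix plus $\lambda N$. Equality of mixed derivatives gives $d_0\lambda=0$. Therefore $T(\cdot,n)=d_0\bu$ is constant on leaves, and $J_xn=0$ for $x\in I$.

Suppose $T$ is not pure trace. By \eqref{eq:squareJ}, the tensor $\Lambda(e_1,e_2,n)$ lies in $L(I,x)$ for general $x\in I$. The map $L(\cdot,x)$ is injective on $I$ for every $x\neq0$. Hence $\Lambda(e_1,e_2,n)=L(y(x),x)$, with $y$ holomorphic on $I\setminus\{0\}$ and homogeneous of degree $-1$. Thus $\Lambda=0$, and \eqref{eq:squareJ} gives $J_nx=0$. Since $n\notin I$ was arbitrary, $J=0$, and Lemma~\ref{lem:J} applies.

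\emph{Case 2: $\mu\neq0$.} Translate $\ba$ so that $\ell$ is linear. By \eqref{eq:DA}, $\ell A=\ba\,\ell^\sharp+A_0(t)$, and integration gives
\[
 F(y)=\ell(\ba)\,\ba y-\tfrac12\ell(y)\ba^2+\varepsilon(\ba,y)A_0+F_0(t)(y).
\]
Fix $t_0$ and choose $e_2\in\ker\ell$ at $t_0$. After scaling and translating $\ba$, we have $\ell=a+\lambda(t)b$, $\lambda(t_0)=0$, and $A_0=\alpha e_1^2+\gamma e_1e_2$. Since $\Delta\neq0$, we have $(\alpha,\gamma)\neq(0,0)$. Put
\[
 \rho=\dot\lambda,\qquad \bu=ue_1+ve_2,\qquad P=au,\qquad k=u_a+v_b .
\]
Let $(p_1,p_2,p_3)$ and $(q_1,q_2,q_3)$ be the components of $\dot F_0(e_1)$ and $\dot F_0(e_2)$ in the basis $e_1^2,e_1e_2,e_2^2$. At $t_0$, the components of $d_0\Omega=0$ are
\begin{equation}\label{eq:linear}
\begin{aligned}
 P_b&=\alpha k+\tfrac52\rho a^2-3\dot\alpha a-q_1,\\
 2P_a&=-\gamma k-2\rho ab+3\dot\gamma a+q_2,\\
 2v+av_a&=-bk+\tfrac12\rho b^2+q_3 .
\end{aligned}
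\end{equation}
Compare the mixed derivatives of $P$, and differentiate the third equation in $b$ using $v_b=k-u_a$. With $\mathcal E=(a+\frac\gamma2)\partial_a+b\partial_b$, we obtain
\[
 \alpha k_a+\tfrac\gamma2k_b=3\dot\alpha-6\rho a,\qquad (\mathcal E+3)k=\tfrac32\dot\gamma .
\]
Hence $\mathcal E+4$ annihilates $3\dot\alpha-6\rho a$, which forces $\rho=\dot\alpha=0$. As $t_0$ was arbitrary, $\ell=a$ for all $t$ and $\alpha$ is constant. With $\Delta_0=\alpha b-\frac\gamma2(a+\frac\gamma2)$, the solutions are
\[
 k=\tfrac12\dot\gamma+C\Delta_0^{-3},\qquad
 P=\tfrac34\dot\gamma a^2+u_0a+u_1b+u_2-\tfrac12C\Delta_0^{-2},
\]
where $C$ and the $u_i$ depend only on $t$.

We now use $\dot\Omega=d_0\dot G$. The $e_1^2$- and $e_2^2$-components of \eqref{eq:G} are
\begin{align}
 \Omega^{11}&=(P-\alpha v-p_1a)\,da+(\alpha u-q_1a)\,db,& \dot G^{11}&=u^2-p_1u-q_1v,\label{eq:11}\\
 \Omega^{22}&=-(bv+p_3a)\,da+(bu+av-q_3a)\,db,& \dot G^{22}&=v^2-p_3u-q_3v.\label{eq:22}
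\end{align}
If $\alpha\neq0$, take the $db$-component in \eqref{eq:11}; it is rational, since $v_b=k-u_a$. If $\alpha=0$, take the $da$-component; it is rational in $a$, by the third equation of \eqref{eq:linear}. If $C\neq0$, the derivative of $u^2$ has a pole of order five on $\Delta_0=0$, while all other terms have order at most three. So $C=0$, and
\[
 v=\tfrac12q_3-\tfrac14\dot\gamma b+a^{-2}\bigl(\tfrac12u_1b^2+u_2b+u_3\bigr).
\]
The pole of order five on $a=0$ in the $da$-component of \eqref{eq:22} gives $u_1=u_2=u_3=0$. The $db$-component of \eqref{eq:22} then gives $\ddot\gamma=\dot q_3=0$ and $\dot u_0=\dot\gamma^2/8$. The $da$-component of \eqref{eq:11} becomes
\[
 (\dot u_0-\dot p_1)a=\tfrac34\dot\gamma\bigl(\tfrac32\dot\gamma a+2u_0-p_1\bigr).
\]
If $\dot\gamma\neq0$, then $p_1=2u_0$ and $\dot u_0=-9\dot\gamma^2/8$, a contradiction. Thus $u=u_0(t)$, and the $e_1$-component $a\,da+u_0\,dt$ of $\theta$ is closed. So $T$ takes values in $\C e_2$.
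\end{proof}

\subsection{The case \texorpdfstring{$\Delta\equiv0$}{of zero determinant}}

\begin{proposition}\label{prop:deg}
If $\Delta\equiv0$, then \textup{(ii)} or \textup{(iii)} of Theorem~\ref{thm:slices} holds.
\end{proposition}

\begin{proof}
Each leaf has an invariant line $\C e$. By Lemma~\ref{lem:invariant}, we may take $e=e(t)$, with $\dot e=\rho f$ for a fixed $f\in I$. Write $L(e,f)=ce^2$ and $\theta_0=\theta^ee+\theta^ff$. Since $L(\theta_0,e)=(\theta^e-c\theta^f)e^2+2\theta^fef$ is closed on leaves, there are coordinates with $\theta^f=dr$ and $\theta^e=ds+c\,dr$. They are unique up to adding functions of $t$. Up to such functions,
\[
 F(e)=se^2+2r\,ef,\qquad F(f)=rf^2+\Phi e^2,\qquad \Phi_s=c,\quad\Phi_r=c^2 .
\]
In particular, $c_r=2cc_s$. Write $\bu=uf+ve$. For certain functions $p_i,q_i$ of $t$,
\begin{align*}
 \Omega^{ff}&=(u-p_1)\,dr-(\rho r+q_1)\theta^e,\\
 \Omega^{ef}&=2(u-\rho s-q_2)\theta^e-2(\rho\Phi+p_2)\,dr,\\
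 \Omega^{ee}&=v(ds+2c\,dr)+(\rho\Phi-cu-q_3)\theta^e-(\dot\Phi+p_3)\,dr .
\end{align*}
By \eqref{eq:G}, $\dot G$ is obtained from $\Omega$ by substituting $u$ for $dr$ and $v$ for $\theta^e$. The closedness of $\Omega^{ff}$ and $\Omega^{ef}$ gives
\begin{equation}\label{eq:K}
 u=(\rho r+q_1)c-\rho s+q_2+K(r,t),\qquad (K-2\rho s)c_s=4\rho c+K_r .
\end{equation}

\emph{Step 1: the case $c_s\equiv0$.} Here $c=c(t)$, and $u,\Phi$ are affine in $(r,s)$. So $G^{ff}$ and $G^{ef}$ are quadratic polynomials. The closedness of $\Omega^{ee}$ shows that $v$ is an affine function plus a function of $s+2cr$. The $f^2$-component of $\dot G$ is
\[
 \partial_tG^{ff}+\rho G^{ef}=(u-p_1)u-(\rho r+q_1)v .
\]
If $\rho\neq0$, this forces $v$ to be affine, and the coefficient of $s^2$ gives $-2\rho^2=\rho^2$. Hence $\rho=0$, and $u=u(t)$ by \eqref{eq:K}. Thus $dr+u\,dt$ is closed, and (ii) holds.

\emph{Step 2: if $c_s\neq0$, then $\rho=K=0$.} On a leaf, $s=\Sigma(c)-2cr$ for some function $\Sigma$, and $1/c_s=\Sigma'-2r$. Use $(r,c)$ as coordinates. Dividing the second equation of \eqref{eq:K} by $c_s$ and differentiating in $c$ gives
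\[
 12\rho r-6\rho\Sigma'=(4\rho c+K_r)\Sigma'' .
\]
If $\rho\neq0$, the $r$-derivative shows that $\Sigma''$ is a nonzero constant, and the $c$-derivative gives $-6=4$. So $\rho=0$, $K_r\Sigma''=0$, and $K=K_r(\Sigma'-2r)$.

Suppose $K\neq0$. Then $\Sigma''=0$, and after translating $r,s$ we have $c=-s/(2r)$ and $K=Cr^{-1/2}$. Up to affine functions, $G^{ff}=2Cr^{1/2}$ and $G^{ef}=2q_1\Phi+2Csr^{-1/2}$. Also,
\begin{equation}\label{eq:Gdot}
 \dot G^{ff}=(u-p_1)u-q_1v,\qquad \tfrac12\dot G^{ef}=(u-q_2)v-p_2u .
\end{equation}
If $q_1=0$, nothing cancels the term $C^2/r$ in the first equation. If $q_1\neq0$, the first equation shows that $v$ has degree two in $s$. The right side of the second then has degree three, and its left side has degree at most two. Hence $K=0$.

\emph{Step 3: the normal form.} Now $u=q_1c+q_2$. If $q_1\equiv0$, then (ii) holds, so let $q_1\neq0$. Up to functions of $t$, we have $G^{ff}=(q_2-p_1)r-q_1s$ and $G^{ef}=2q_1\Phi-2p_2r$. The first equation of \eqref{eq:Gdot} gives
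\[
 v=q_1c^2+(2q_2-p_1)c+v_0+v_1r+v_2s,\qquad q_1v_1=\dot p_1-\dot q_2,\quad q_1v_2=\dot q_1,
\]
with $v_i=v_i(t)$. The $s$-derivative of the second equation, and the closedness of $\Omega^{ee}$, give respectively
\begin{align*}
 \dot c&=c_s\bigl(v+2q_1c^2+(2q_2-p_1)c-p_2\bigr),\\
 \dot c&=c_s(2v+q_1c^2-q_3)+2cv_2-v_1 .
\end{align*}
Their difference is
\[
 v_0+p_2-q_3+v_1r+v_2(\Sigma-2cr)=(v_1-2cv_2)(\Sigma'-2r).
\]
The coefficient of $r$ gives $v_1=v_2=0$. So $q_1$ and $q_2-p_1$ are constant, and $v_0=q_3-p_2$.

Rescale $n$ so that $q_1=1$, and add a multiple of $f$ to $n$ so that $q_2=p_1$. Translate $r$ and $s$ by functions of $t$ so that $u=c$ and $v=c^2$. Then $\dot c=(3c^2-q_3)c_s$, and $\dot\Phi=c^3-q_3c$ up to a function of $t$. Therefore $\Omega^{ee}=-q_3ds-p\,dr$ and $\dot G^{ee}=-pc$ for some $p=p(t)$. A solution of $c_r=2cc_s$ with $c_s\neq0$ is not affine, so $p=\dot q_3=0$. Replace $n$ by $n_0=n+q_3e$ and translate $s$ again. We obtain $c_t=3c^2c_s$ and $d_0G=-f^2ds+2ef\,d_0\Phi$. This is (iii).
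\end{proof}

Propositions~\ref{prop:reduction}, \ref{prop:nondeg}, and~\ref{prop:deg} prove Theorem~\ref{thm:slices}.

\section{The case of rank one torsion}\label{sec:rankone}

In the remaining sections, $(M^3,g)$ is connected and compact, and $H=\kappa\not\equiv0$. We use the notation of Subsection~\ref{subsec:metric}. The frames and coordinates in our normal forms are obtained by linear algebra and integration. Near a general point we choose them to depend holomorphically on $w$.

\begin{proposition}\label{prop:rankone}
If $T:\Lambda^2V\to V$ has rank at most one on $M^*$, then $T\equiv0$.
\end{proposition}

Suppose that $T\not\equiv0$. If $\kappa$ had a zero, then $\partial\log|\kappa|$ would be unbounded on $M^*$. By \eqref{eq:conformal}, $T/|T|$ would accumulate at a nonzero pure trace tensor, which has rank two. Hence $M^*=M$.

The torsion in case (iii) of Theorem~\ref{thm:slices} also has rank two. So $T=\varpi\otimes e$ near a general point, with $e$ parallel. By Lemmas~\ref{lem:J} and~\ref{lem:line}, either $\C e$ is invariant or $DT=-2\eta\otimes T$.

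\subsection{The maximum principle}

Let $\beta$ and $\hat L$ be the images of $\Sym\bD e$ and $L$ in $S^2(V/\C e)$.

\begin{lemma}\label{lem:max}
We have $\beta=0$, $\Pi V\subset\C e$, and $\hat L(x,y)=xy$.
\end{lemma}

\begin{proof}
Let $n$ span $\ker\varpi$. Then $(\bD T)(e,n)=-T(e,\bD n)\in\C e$ and $L(e,n)=0$. So \eqref{eq:mixed} gives $(\Pi e)n\in eV$, that is, $\Pi e\in\C e$. Let $\hat\Pi$ be the induced endomorphism of $V/\C e$. Modulo $eV$, equation \eqref{eq:mixed} is
\begin{equation}\label{eq:hat}
 2\hat L(x,y)=2xy+(\hat\Pi x)y-(\hat\Pi y)x-\varpi(x,y)\beta .
\end{equation}
In particular, $2\hat L(x,e)=-\eta(x)\beta$. If $\C e$ is invariant, then $\beta=0$.

Otherwise $D\eta=-2\eta\otimes\eta$. By Lemma~\ref{lem:metric}, $D_x\beta=\hat L(x,e)=-\frac12\eta(x)\beta$. Hence $D_x\hat L(x,e)=-\frac52\eta(x)\hat L(x,e)$ for parallel $x$. On the other hand, \eqref{eq:DL} gives $D_x\hat L(x,e)=-\eta(x)\hat L(x,e)$. So again $\beta=0$.

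Now \eqref{eq:DL} shows that $\hat L$ is parallel. By \eqref{eq:hat}, the trace-free part of $\hat\Pi$ is parallel. Since $DY=\Pi$, both $\theta$ and $\hat\Pi\theta$ are closed modulo $e$. As $V/\C e$ has dimension two, the trace of $\hat\Pi$ is parallel too.

On $M$, the eigenvalues of $\hat\Pi$ are real and annihilated by $\partial$, so they are locally constant. By analyticity, these constants are eigenvalues of $\Pi$ everywhere. But $\kappa\Pi\leq0$ at a maximum of $\log|\kappa|$, and $\kappa\Pi\geq0$ at a minimum. So the constants vanish. Since $\Pi$ is self-adjoint, $\hat\Pi=0$.
\end{proof}

\subsection{Exclusion of the case \texorpdfstring{$DT=-2\eta\otimes T$}{of recurrent torsion}}

In this case $\eta$ is closed on slices. Write $\eta=du/(2u)$; then $du$ is parallel. There are coordinates $(u,v,t)$ and a parallel frame $f,e,n$ with
\[
 \theta=du\,f+\ell\,dv\,e+dt\,n,\qquad \ell=\sqrt u,\qquad T(f,e)=\frac e{2u}.
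\]
Superscripts denote components in this frame. By Lemma~\ref{lem:max}, $L(f,e)=e\lambda$ for a vector $\lambda$. Equation \eqref{eq:DL} gives $(\ell\lambda)_u=f/\ell$ and $\lambda_v=e/(2\ell)$. Thus
\[
 \lambda^f=2+k/\ell,\qquad \lambda^e_v=1/(2\ell),
\]
where $k$, and $k'$ below, are independent of $u$ and $v$. Also $\Pi f=Y^e_ue$ and $\Pi e=\pi e$, where $\ell\pi=Y^e_v$.

Define $Z\in V$ by $\xi(Z)=\bD_\xi u$. For $y$ in the frame, $y(\xi(Z))=-\theta^f(\bD_\xi y)$. By Lemmas~\ref{lem:metric} and~\ref{lem:max}, $Z^f+u^2/2$ is an affine function of $(u,t)$. Put $b=\theta^f(\bD_{\theta^e}e)$, so that $Z^e_v=-\ell b$. We have
\[
 (\bD_\xi T)(f,e)=(\bD_\xi\eta)(f)\,e+\frac1{2u}\bigl(\bD_\xi e-\theta^e(\bD_\xi e)e\bigr).
\]
Since $\beta=0$, equation \eqref{eq:mixed} for the pair $(f,e)$ gives
\[
 \Bigl(\frac Z{2u}\Bigr)_u+\frac b{2u}f\equiv(2-\pi)f+Y^e_ue-2\lambda\pmod n .
\]
The $f$-component is
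\[
 \ell\Bigl(\frac b{2u}+\pi\Bigr)=-\frac74\ell-2k+k'\ell^{-3}.
\]
The $v$-derivative of the $e$-component is
\[
 \partial_u\Bigl[\ell\Bigl(\frac b{2u}+\pi\Bigr)\Bigr]=\frac1\ell .
\]
Comparing the coefficients of $1/\ell$ gives $-\frac78=1$, a contradiction.

\subsection{Exclusion of an invariant line}

Suppose that $\C e$ is invariant. By Lemma~\ref{lem:max}, $We=e$ and $W\equiv\frac52\Id$ modulo $e$. So $\C e$ is the image of $W-\frac52\Id$, and it is a smooth line bundle on $M$.

If $\Pi\equiv0$, then $\kappa$ is constant, and Theorem~\ref{thm:known}(b) gives $T\equiv0$. Thus $\Pi\not\equiv0$. On a dense open set, the orthogonal complement of $e$ is the kernel of the closed form $\partial\bar\partial\log|\kappa|$. Hence it is integrable: $[\xi,\zeta](e)=0$ whenever $\xi(e)=\zeta(e)=0$.

For $\zeta(e)=0$, the expression
\[
 Q(\xi,\zeta)=\zeta(\bD_\xi e)+\tfrac12\bar T(\xi,\zeta)(e)+\tfrac12\xi(e)\zeta(Y)
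\]
is tensorial in $\xi,\zeta$, and $e$. By \eqref{eq:connection}, it equals $F(e)(\xi,\zeta)-\frac12[\xi,\zeta](e)$ in parallel frames. It vanishes when $\xi(e)=0$, because $\beta=0$. So $Q(\xi,\zeta)=\xi(e)\zeta(S)$ for a global smooth section $S$ of $V$. Since $D_pQ(\xi,\zeta)=L(p,e)(\xi,\zeta)=\xi(e)\zeta(p)$, we have $DS\equiv\Id$ modulo $e$.

For an endomorphism $B$, let $B^\flat$ be the $(1,1)$-form $(x,\bar v)\mapsto\xi(Bx)$. The form $W^\flat$ is $\partial$-closed by \eqref{eq:slice}, and $(DS)^\flat$ is $\partial$-exact. As $W-\frac52DS$ has rank at most one, Stokes' theorem gives
\[
 \int_M(W^\flat)^3=\int_M\bigl((W-\tfrac52DS)^\flat\bigr)^3=0 .
\]
But $\det W=\frac{25}4$, so the left side is a nonzero multiple of $\int_M\kappa^3\,dV_g$. This contradiction proves Proposition~\ref{prop:rankone}.

\section{The exceptional slices and the proof of the main theorem}\label{sec:exceptional}

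\begin{proposition}\label{prop:exceptional}
Either $T$ is pure trace on $M^*$, or it has rank at most one on $M^*$.
\end{proposition}

Suppose not. Then in every chart the general slice is of type (iii) in Theorem~\ref{thm:slices}. Put
\[
 h=f-ce,\qquad n=n_0-2cf+c^2e,\qquad I=\Span\{e,h\},\qquad \nu=dt .
\]
In coordinates, $e=\partial_s$, $h=\partial_r-2c\partial_s$, and $n=\partial_t-3c\partial_r+3c^2\partial_s$. Thus $e(c)=m$ and $h(c)=n(c)=0$. A direct computation gives
\begin{equation}\label{eq:model}
\begin{aligned}
 T(e,h)&=me,& T(e,n)&=mh,& T(h,n)&=0,\\
 L(e,h)&=0,& L(e,n)&=-h^2,& L(h,n)&=0 .
\end{aligned}
\end{equation}
Hence $We=e$, $Wh=2h$, $Wn=3n$, and $\eta(n)=0$. Also, $n$ preserves the parallel volume form $dr\wedge ds\wedge dt$. The projection onto $\C n$ along $I$ is
\[
 P=\tfrac12(W-\Id)(W-2\Id).
\]
It is defined on all of $M^*$, and $\kappa^2P$ is analytic on $M$.

For parallel $y\in I$, put $\beta(y)=\nu(\bD_\nu y)$. By Lemma~\ref{lem:metric} and \eqref{eq:plane}, this is constant on slices. Evaluating \eqref{eq:mixed} on $(\nu,\nu)$ for the pairs $(e,h)$ and $(e,n)$ gives
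\begin{equation}\label{eq:beta}
 \beta(e)=0,\qquad \nu(\Pi e)=m\beta_0,\qquad \beta_0:=\beta(f).
\end{equation}

\subsection{The gradient of the curvature function}

\begin{lemma}\label{lem:seven}
We have $\nu(Y)=7t+\beta_0c+\textup{const}$.
\end{lemma}

\begin{proof}
On each slice, $s+2cr+3c^2t=\Sigma(c)$ for some function $\Sigma$, and $1/m=\Sigma'-2r-6ct$. In the coordinates $(\sigma,t,c)$, where $\sigma=-1/(2m)$,
\[
 h=\partial_\sigma,\qquad n=\partial_t,\qquad e=m\bigl(\partial_c+(3t-\tfrac12\Sigma'')\partial_\sigma\bigr).
\]
For $q\in\C$, let $\xi$ be the parallel covector with values $1,q,q^2$ on $e,f,n_0$. Its values on $e,h,n$ are $1,X,X^2$, where $X=q-c$. Let $\delta$ denote differentiation in the $w$-direction corresponding to $\xi$, and put
\[
 Z=(\delta s+c\,\delta r+c^2\delta t)e+(\delta r+c\,\delta t)f+\delta t\,n_0 .
\]
Differentiating the formula for $\theta$ gives
\[
 \delta\theta=dZ-(KZ)\,dc+(\delta c)K\theta,\qquad Ke=0,\quad Kh=e,\quad Kn=h .
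\]
The coefficient of $e$ in $Z$, with respect to the frame $e,h,n$, is
\[
 \delta s+2c\,\delta r+3c^2\delta t=\delta c/m+\varphi,\qquad \varphi=(\delta\Sigma)(c).
\]
Put $\Psi=\xi(Z)$ and $F_y=F(y)(\xi,\xi)$. As polynomials in $X$, these have degree at most four, while $\delta c$ and $\xi(Y)$ have degree at most two. By Lemma~\ref{lem:metric}, $\xi(\delta\theta(y))=\xi(Y)\xi(y)-F_y$. For $y=h,n,e$, this gives
\begin{align}
 \Psi_\sigma+\delta c&=X\xi(Y)-F_h,\label{eq:h}\\
 \Psi_t+X\delta c&=X^2\xi(Y)-F_n,\notag\\
 Xe(\Psi)-m(\Psi-\varphi)+\delta c&=X\xi(Y)-XF_e .\notag
\end{align}
Write $\sim$ for equality up to a polynomial in $X$ whose coefficients depend only on $c$. By \eqref{eq:model},
\[
 F_e\sim2\sigma X+3tX^2,\qquad F_h\sim\sigma X^2+2tX^3,\qquad F_n\sim tX^4 .
\]
Eliminating $X\xi(Y)-\delta c$, we obtain
\begin{align}
 \Psi_t-X\Psi_\sigma&\sim\sigma X^3+tX^4,\label{eq:E1}\\
 Xe(\Psi)-\Psi_\sigma-m(\Psi-\varphi)&\sim-\sigma X^2-tX^3 .\label{eq:E2}
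\end{align}

Write $\Psi=\sum_{k=0}^4\Psi_kX^k$. Reading \eqref{eq:E1} from the coefficient of $X^5$ downwards shows that every $\Psi_k$ is a polynomial in $\sigma$, and that
\begin{equation}\label{eq:Psi3}
 \partial_\sigma^2\Psi_3=0,\qquad \partial_t\partial_\sigma\Psi_3=\partial_\sigma^2\Psi_2+1 .
\end{equation}
Multiply \eqref{eq:E2} by $1/m=-2\sigma$, and recall that $e(X)=-m$. Modulo functions affine in $\sigma$, the coefficient of $X^k$ gives
\[
 (2\sigma\partial_\sigma-k-1)\Psi_k+\bigl(\partial_c+(3t-\tfrac12\Sigma'')\partial_\sigma\bigr)\Psi_{k-1}\equiv
 \begin{cases}0,&k=0,1,\\2\sigma^2,&k=2,\end{cases}
\]
where $\Psi_{-1}=0$. So $\Psi_0$ and $\Psi_1$ are affine in $\sigma$, and $\Psi_2\equiv2\sigma^2$. By \eqref{eq:Psi3}, $\partial_\sigma\Psi_3\sim5t$. The coefficient of $X^3$ in \eqref{eq:h} now gives $\nu(Y)\sim7t$. Finally, $e(\nu(Y))=\beta_0e(c)$ by \eqref{eq:beta}.
\end{proof}

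\subsection{A vector field with positive divergence}

\begin{lemma}\label{lem:S}
There is an analytic section $S$ of $V/I$ over $M^*$ such that $\nu(S)=t+\textup{const}$, and such that $\kappa^3PS$ is integrable on $M$.
\end{lemma}

\begin{proof}
If the tensor $\beta$ vanishes identically, take $S=Y/7$.

Otherwise, we use the second fundamental form of $I$. By \eqref{eq:plane}, $F(y)(\xi,\nu)=t\xi(y)+\text{const}$. So \eqref{eq:connection} gives
\[
 \nu(\bD_\xi y)+(Yy)(\xi,\nu)+\tfrac12\bar T(\xi,\nu)(y)=t\xi(y)+C(\xi,y),
\]
where $C$ is a parallel bilinear form and $C(\nu,y)=\beta(y)$ for $y\in I$. For $y\in I$ the left side is tensorial. Substitute $\xi=\theta^a$ and $y=e_a-Pe_a$, and sum over $a$. This defines a section $S_1$ of $V/I$ over $M^*$, with
\[
 \nu(S_1)=2t-C(\nu,n)+\text{const}=2t+2\beta_0c+\text{const}.
\]
By Lemma~\ref{lem:seven}, $S=(2Y-S_1)/12$ satisfies $\nu(S)=t+\text{const}$.

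To prove integrability, work in a small complexified chart about any point of $M$. The plane $I=\ker(\kappa^2P)$ is meromorphic and parallel on slices. Hence $I=\ker g(\cdot,\bar v)$ for a holomorphic vector field $v$ whose zeros have codimension at least two. Then $\nu=\kappa g(\cdot,\bar v)=dt$, with $t$ holomorphic on the whole chart. By Hartogs' theorem, $\kappa^2P=g(\cdot,\bar v)\otimes\tilde n$ with $\tilde n$ holomorphic. Therefore
\[
 \kappa^3PS=\nu(S)\,\tilde n .
\]
The function $\nu(S)-t$ depends only on $w$. It is holomorphic outside
\[
 \mathcal Z=\{w:\kappa(\cdot,w)\equiv0\}.
\]
If $\mathcal Z$ has codimension at least two, then $\nu(S)$ extends holomorphically, and we are done.

Otherwise, write $\kappa=\bar\psi(w)\kappa_1$, where $\psi$ is a holomorphic nonunit and $\kappa_1$ has no nonunit factor depending only on $w$. Since $\kappa$ is real, $\psi(z)$ also divides $\kappa$. We claim that $\beta\equiv0$.

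Consider a general point of $\{\psi(z)=0\}$ on a general slice. The function $\nu(Y)=\bar v(\kappa)/\kappa$ is holomorphic there. If $\beta_0\neq0$, then $c$ is holomorphic there by Lemma~\ref{lem:seven}; here $c$ is continued meromorphically by $L(e,f)=ce^2$. The parallel frames of $g$ and $|\kappa|g$ differ by a scalar factor. So \eqref{eq:model} shows that the projective class of $T$ tends to a class which is not pure trace. By \eqref{eq:conformal}, however, it tends to the class of $d\psi\wedge\Id$. This proves the claim.

Thus $S=Y/7$, and
\[
 7\nu(S)=\frac{\bar v(\kappa_1)}{\kappa_1}+\frac{\bar v(\bar\psi)}{\bar\psi}.
\]
The first term differs from $7t$ by a function of $w$ which is holomorphic outside a set of codimension at least two. So it is holomorphic. On $M$, the second term is a first derivative of the plurisubharmonic function $\log|\psi|^2$, and hence is locally integrable.
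\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exceptional}]
The volume form of $|\kappa|g$ is the product of $dr\wedge ds\wedge dt$ and a form depending only on $w$. So $PS=(t+\text{const})\,n$ has divergence one with respect to it. Equivalently, the vector field $\mathcal X=|\kappa|^3PS$ satisfies
\[
 \operatorname{div}_g\mathcal X=|\kappa|^3\qquad\text{on }M^* .
\]
Since $\eta(n)=0$, equation \eqref{eq:conformal} gives $\mathcal X(\log|\kappa|)=-\frac12\eta^g(\mathcal X)$.

Let $\chi$ be a smooth function with $0\leq\chi\leq1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\epsilon>0$, the divergence theorem gives
\[
 \int_M\chi\Bigl(\frac{|\kappa|}\epsilon\Bigr)|\kappa|^3\,dV_g
 =\frac12\int_M\chi'\Bigl(\frac{|\kappa|}\epsilon\Bigr)\frac{|\kappa|}\epsilon\,\eta^g(\mathcal X)\,dV_g
 \leq C\int_{\{\epsilon\leq|\kappa|\leq2\epsilon\}}|\mathcal X|_g\,dV_g,
\]
with $C$ independent of $\epsilon$. By Lemma~\ref{lem:S}, the right side tends to zero as $\epsilon\to0$. Hence $\int_M|\kappa|^3dV_g=0$, a contradiction.
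\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\kappa\equiv0$, then $g$ is Chern flat by Theorem~\ref{thm:known}(c).

Suppose that $\kappa\not\equiv0$. By Propositions~\ref{prop:rankone} and~\ref{prop:exceptional}, $T$ is pure trace on the dense set $M^*$. By \eqref{eq:conformal} and continuity, $T^g$ is pure trace on $M$. Thus the fundamental form of $g$ satisfies $d\omega=\alpha\wedge\omega$ for a real one-form $\alpha$. Then $d\alpha\wedge\omega=0$, which in complex dimension three implies $d\alpha=0$. So $g$ is LCK, and it is K\"ahler by Theorem~\ref{thm:known}(a). The K\"ahler case of Schur's theorem shows that $\kappa$ is constant, and $(M,g)$ is a complex space form.
\end{proof}

\end{document}
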